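# A short proof of the classification of quantum dynamical R-matrices of Hecke type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Etingof and Varchenko classified the quantum dynamical R-matrices of $gl_N$ Hecke type by solving the system of cubic difference equations satisfied by their entries. We give a shorter, self-contained proof. The operator $1-PR$ has rank one on each two-dimensional weight space, and for a solution it has the shape of a divided difference operator. As a result, the difference of the two sides of the dynamical Yang–Baxter equation can be computed in closed form. The computation gives necessary and sufficient conditions at once, and it is the same in the rational and trigonometric cases.

## Introduction

This note concerns the solutions of Hecke type of the quantum dynamical Yang–Baxter (QDYB) equation.

Consider a finite dimensional abelian complex Lie algebra $\mathfrak h$, a finite dimensional diagonalizable $\mathfrak h$-module $V$, and a meromorphic function $R:\mathfrak h^*\to \operatorname{End}(V\otimes V)$. The QDYB equation with step $\gamma\neq0$ reads

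$$
R^{12}(\lambda-\gamma h^{(3)})\,R^{13}(\lambda)\,R^{23}(\lambda-\gamma h^{(1)})
=R^{23}(\lambda)\,R^{13}(\lambda-\gamma h^{(2)})\,R^{12}(\lambda),
\tag{1}
$$

where $h^{(i)}$ stands for the weight of the $i$-th tensor factor. An invertible solution commuting with $\mathfrak h$ is a *quantum dynamical R-matrix*.

The equation goes back to Gervais and Neveu [GN] and to Felder [F]. Isaev [I] obtained multiparameter solutions of Hecke type for $gl_N$; see also [HIOPT]. The complete classification is the main theorem of Etingof and Varchenko [EV2, Theorems 1.2 and 1.3], and it is surveyed in [ES].

The proof in [EV2] expands (1) into eight families of cubic equations and solves them separately in the rational and trigonometric cases. The trigonometric case also uses two combinatorial results of [EV1]. The check that the resulting matrices satisfy all eight families is mostly left to the reader. Later extensions also work in coordinates: Karaali [K] uses signed versions of the eight families in the super case, and Avan, Billaud and Rollet [ABR] solve fifteen families in order to remove the Hecke condition.

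Our goal is to prove both theorems of [EV2] in full without this system. Normalize $R$, put $U=1-PR$, and let $U_1,U_2$ be the two copies of $U$ acting in $V^{\otimes3}$. There are two observations.

1. On a weight space with a repeated index, $U_1$ and $U_2$ have rank at most one, so (1) is a condition on the single function $\operatorname{tr}(U_1U_2)$.

2. On a weight space with three different indices, $U_1=x(1-s)$ and $U_2=y(1-t)$, where $x,y$ are diagonal and $s,t$ are involutions. After one matrix entry has been inspected, (1) reduces to the single identity (2.3.4).

In Chapter 1 we state the classification, together with a criterion for a function of Hecke type to satisfy (1). In Chapter 2 we prove both. No result from the literature is used.

**Remark.** Several ingredients are known. The four conditions of the criterion occur as necessary conditions in [EV2], and related conditions occur in [I]. The substitution in Lemma 2.3 is taken from [EV2] and [HIOPT]. Ordering the indices by the nonvanishing of coefficients, as in Section 2.5, is done in [ABR, Section 3]. The rank one argument is the usual way of obtaining Temperley–Lieb relations. Identity (2.3.4) is modeled on the study of braid relations for generalized Demazure operators; see [G], [BE] and especially [HMSZ, Proposition 6.8]. The contribution of this note is to use the last two devices in place of the coordinate form of (1).

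## 1. Classification of quantum dynamical R-matrices of Hecke type

### 1.1. Functions of Hecke type

From now on $V$ has a basis $v_1,\dots,v_N$ of weight vectors whose weights $\omega_1,\dots,\omega_N$ form a basis of $\mathfrak h^*$. We write

$$
\lambda=\sum_a\lambda_a\omega_a,\qquad \lambda_{ab}=\lambda_a-\lambda_b,\qquad v_{ab}=v_a\otimes v_b,\qquad v_{abc}=v_a\otimes v_b\otimes v_c .
$$

In any one formula, the letters $a,b,c$ denote pairwise different indices. Linear algebra is done over the field of meromorphic functions on $\mathfrak h^*$, so $f\ne0$ means that $f$ is not identically zero. We denote shifts by superscripts:

$$
f^a(\lambda)=f(\lambda-\gamma\omega_a).
$$

A meromorphic function $f$ is a *quasiconstant* if $f^a=f$ for every $a$.

A function $R$ commuting with $\mathfrak h$ has the form

$$
R\,v_{aa}=\alpha_{aa}v_{aa},\qquad R\,v_{ab}=\alpha_{ab}v_{ab}+\beta_{ab}v_{ba}.
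\tag{1.1.1}
$$

Let $P$ be the flip of $V\otimes V$, and let $p,q$ be nonzero numbers with $p\neq-q$. The function $R$ is of *Hecke type with parameters $p,q$* if $PR$ acts by $p$ on each $v_{aa}$ and has eigenvalues $p$ and $-q$ on each plane $\langle v_{ab},v_{ba}\rangle$. Such a function is invertible.

For $p=1$, taking the trace and determinant on each plane shows that the Hecke condition is equivalent to

$$
\beta_{ab}+\beta_{ba}=1-q,
\tag{1.1.2}
$$

$$
\alpha_{aa}=1,\qquad \alpha_{ab}\alpha_{ba}=(q+\beta_{ab})(q+\beta_{ba}).
\tag{1.1.3}
$$

### 1.2. Gauge transformations

A *multiplicative 2-form* is a family of meromorphic functions $\varphi_{ab}$ with $\varphi_{ab}\varphi_{ba}=1$. It is *closed* if

$$
\varphi_{ab}\,\varphi_{ac}^{\,b}\,\varphi_{bc}=\varphi_{bc}^{\,a}\,\varphi_{ac}\,\varphi_{ab}^{\,c}.
\tag{1.2.1}
$$

The gauge transformations of [EV2] are the following.

- **(G1)** Multiply each $\alpha_{ab}$ by $\varphi_{ab}$, where $\varphi$ is a closed multiplicative 2-form.
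- **(G2)** Renumber the indices $1,\dots,N$, simultaneously in $V$ and in $\mathfrak h^*$.
- **(G3)** Multiply $R$ by a nonzero number.
- **(G4)** Replace $R(\lambda)$ by $R(k\lambda+\nu)$, where $k\in\mathbb C^*$ and $\nu\in\mathfrak h^*$.

Two R-matrices are *equivalent* if they are connected by a chain of these transformations.

The last three visibly take solutions of Hecke type to solutions of Hecke type. Here (G3) rescales $p$ and $q$, and (G4) changes the step to $\gamma/k$. We may therefore always arrange that $p=\gamma=1$. For (G1), see Section 1.4.

### 1.3. The classification theorem

Let $\gamma=1$ and $q=e^\epsilon\neq-1$. Divide $\{1,\dots,N\}$ into consecutive intervals $X_1,\dots,X_n$. Choose quasiconstants $\mu_1,\dots,\mu_N$, all nonzero if $q\neq1$.

For $a,b$ in the same interval, put

$$
\beta_{ab}=\frac1{\lambda_{ab}-\mu_a+\mu_b}\quad\text{if } q=1,
\qquad
\beta_{ab}=\frac{q-1}{(\mu_a/\mu_b)\,e^{\epsilon\lambda_{ab}}-1}\quad\text{if } q\ne1.
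\tag{1.3.1}
$$

The denominators are nonzero, since they change under the shift by $\omega_a$. For $a,b$ in different intervals, put

$$
\beta_{ab}=0\quad\text{if } a<b,\qquad \beta_{ab}=1-q\quad\text{if } a>b.
\tag{1.3.2}
$$

Let $R_{X,\mu}$ be the function (1.1.1) with these $\beta_{ab}$, with $\alpha_{aa}=1$, and with $\alpha_{ab}=q+\beta_{ab}$.

**Theorem 1.1** (Etingof–Varchenko).

1. *Each $R_{X,\mu}$ is a quantum dynamical R-matrix with step $1$, of Hecke type with parameters $1,q$.*
2. *Any quantum dynamical R-matrix of Hecke type, with arbitrary step and parameters $p,q$, is equivalent to some $R_{X,\mu}$ with parameters $1,q/p$.*

The proof is given in Section 2.5.

**Remark.** The case $p=q$ is Theorem 1.2 of [EV2], and the case $p\ne q$ is Theorem 1.3. The notation differs in two ways. In [EV2] the intervals need not cover $\{1,\dots,N\}$; an uncovered index is a one-point interval here. Also, for $q\ne1$ the data in [EV2] are quasiconstants with $\mu_{ab}\mu_{ba}=1$ and $\mu_{ab}\mu_{bc}=\mu_{ac}$. These are exactly the families $\mu_a/\mu_b$, as one sees by taking $\mu_N=1$ and $\mu_a=\mu_{aN}$.

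### 1.4. A criterion for the QDYB equation

**Theorem 1.2.** *A function $R$ of Hecke type with parameters $1,q$ satisfies the QDYB equation with step $1$ if and only if the following hold for all indices:*

$$
\beta_{ab}^{\,a}=\beta_{ab}\,(q+\beta_{ab}^{\,a}),
\tag{A}
$$

$$
\beta_{ab}^{\,c}=\beta_{ab},
\tag{B}
$$

$$
\beta_{ab}\beta_{bc}=\beta_{ac}\,(\beta_{ab}+\beta_{bc}+q-1),
\tag{C}
$$

$$
\alpha_{ab}=\varphi_{ab}\,(q+\beta_{ab})\quad\text{for a closed multiplicative 2-form }\varphi.
\tag{D}
$$

The proof is given in Sections 2.1–2.3. Since the $\alpha_{ab}$ enter only through (D), the criterion also shows that (G1) preserves solutions of Hecke type.

## 2. Proofs

Throughout this chapter $p=\gamma=1$.

### 2.1. The QDYB equation as a braid relation

Let $R$ be of Hecke type. Put $U=1-PR$ and $u_{ab}=1-\beta_{ab}$. Then

$$
Uv_{aa}=0,\qquad Uv_{ab}=u_{ab}v_{ab}-\alpha_{ab}v_{ba},
$$

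and (1.1.2) gives

$$
u_{ba}=q+\beta_{ab}=1+q-u_{ab}.
$$

On each plane $\langle v_{ab},v_{ba}\rangle$ the operator $U$ has determinant $0$ and trace $1+q$. Hence $U^2=(1+q)U$.

Define operators in $V^{\otimes 3}$ by

$$
U_1=U^{12}(\lambda),\qquad U_2=U^{23}(\lambda-h^{(1)}),\qquad T_i=1-U_i .
$$

Moving all flips to the left shows that $T_2T_1T_2$ and $T_1T_2T_1$ are $P^{13}$ times the left and right sides of (1), respectively. Let $\Delta=T_2T_1T_2-T_1T_2T_1$, so that (1) is the equation $\Delta=0$. Since $U_i^2=(1+q)U_i$,

$$
\Delta=U_1U_2U_1-U_2U_1U_2-q\,(U_1-U_2).
\tag{2.1.1}
$$

Clearly $\Delta v_{aaa}=0$. We treat the two other kinds of weight spaces in turn.

### 2.2. Two equal indices

**Lemma 2.1.** *The operator $\Delta$ vanishes on $\langle v_{aab},v_{aba},v_{baa}\rangle$ if and only if (A) holds for the pair $(a,b)$.*

*Proof.* In this basis

$$
U_1=\begin{pmatrix}0&0&0\\0&u_{ab}&*\\0&*&u_{ba}\end{pmatrix},\qquad
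U_2=\begin{pmatrix}u^a_{ab}&*&0\\ *&u^a_{ba}&0\\0&0&0\end{pmatrix}.
$$

Both matrices have rank at most one. Any such matrix $L$ satisfies $LML=\operatorname{tr}(LM)\,L$ for every $M$. Since $\operatorname{tr}(U_1U_2)=u_{ab}u^a_{ba}$, we get

$$
\Delta=(u_{ab}u_{ba}^a-q)\,(U_1-U_2).
$$

The functions $u_{ab}$ and $u_{ba}$ are not both zero, because their sum is $1+q\neq0$. Comparing corner entries, we see that $U_1\neq U_2$. So $\Delta=0$ exactly when $(1-\beta_{ab})(q+\beta^a_{ab})=q$, which is (A). $\square$

### 2.3. Three different indices

Let $W$ be the span of all $v_{abc}$ with pairwise different indices.

**Lemma 2.2.** *Suppose that (A) holds for all pairs. Then $\Delta$ vanishes on $W$ if and only if (B), (C) and (D) hold.*

*Proof.* By (A) we have $u_{ab}u^a_{ba}=q$, so every $u_{ab}$ is nonzero. By (1.1.3), the functions $\varphi_{ab}=\alpha_{ab}/u_{ba}$ form a multiplicative 2-form. In particular $\alpha_{ab}\neq0$. Condition (D) says that this form is closed.

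Each triple product in (2.1.1) can take $v_{abc}$ to $v_{bca}$ in only one way, through $v_{bac}$. Hence the coefficient of $v_{bca}$ in $\Delta v_{abc}$ is

$$
\alpha_{ab}\,\alpha^b_{ac}\,(u_{bc}-u_{bc}^a).
$$

Thus (B) is necessary, and we assume it for the rest of the proof.

Let $x,y,z$ be the diagonal operators on $W$ which multiply $v_{abc}$ by $u_{ab}$, $u_{bc}$, $u_{ac}$, respectively. Define involutions $s,t$ of $W$ by

$$
s\,v_{abc}=\varphi_{ab}\,v_{bac},\qquad t\,v_{abc}=\varphi^{\,a}_{bc}\,v_{acb}.
$$

Then

$$
U_1=x(1-s),\qquad U_2=y(1-t).
\tag{2.3.1}
$$

Conjugating a diagonal operator by $s$ or $t$ only permutes the indices of its eigenvalues. Therefore

$$
\begin{aligned}
sxs&=1+q-x, & sys&=z, & szs&=y,\\
tyt&=1+q-y, & txt&=z, & tzt&=x.
\end{aligned}
\tag{2.3.2}
$$

Put $\kappa=xy+(1+q-x-y)z$. Using (2.3.2) and $s(1-s)=-(1-s)$, we compute

$$
\begin{aligned}
U_1U_2U_1&=x(1-s)\,(xy-yz\,t)\,(1-s)\\
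&=\big(xy+(1+q-x)z\big)\,U_1-xyz\,(1-s)\,t\,(1-s)\\
&=\kappa\,U_1+xyz\,(1-s-t+st+ts-sts).
\end{aligned}
\tag{2.3.3}
$$

The exchange $x\leftrightarrow y$, $s\leftrightarrow t$ preserves the relations (2.3.2), fixes $\kappa$, and interchanges $U_1$ and $U_2$. It therefore turns (2.3.3) into a formula for $U_2U_1U_2$. Subtracting, we obtain

$$
\boxed{\;\Delta=(\kappa-q)\,(U_1-U_2)-xyz\,(sts-tst).\;}
\tag{2.3.4}
$$

The first term sends $v_{abc}$ into $\langle v_{abc},v_{bac},v_{acb}\rangle$, and the second sends it to a multiple of $v_{cba}$. So $\Delta=0$ if and only if both terms vanish.

Every row of $U_1-U_2$ contains a nonzero entry $-\alpha_{ab}$, and $\kappa$ is diagonal. Hence the first term vanishes exactly when $\kappa=q$. This is (C), because

$$
\kappa-q=(1-x)(1-y)-(1-z)(1+q-x-y).
$$

Since $xyz$ is invertible, the second term vanishes exactly when $sts=tst$. Applied to $v_{abc}$, this equality is (1.2.1), so it is (D). $\square$

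Theorem 1.2 follows from Lemmas 2.1 and 2.2.

### 2.4. Solutions with nonzero coefficients

**Lemma 2.3.** *Let $I\subset\{1,\dots,N\}$ be nonempty, and let $\beta_{ab}$, $a,b\in I$, be nonzero meromorphic functions. They satisfy (1.1.2), (A), (B) and (C), for all lower indices in $I$, if and only if they have the form (1.3.1).*

*Proof.* Let $q\neq1$. The function $g(\xi)=1+(q-1)/\xi$ satisfies

$$
g(1)=q,\qquad g(\xi)\,g(\eta)=1+(q-1)\,\frac{\xi+\eta+q-1}{\xi\eta}.
$$

Hence, in terms of $g_{ab}=g(\beta_{ab})$, the four conditions read

$$
g_{ab}g_{ba}=1,\qquad g_{ab}=q\,g_{ab}^a,\qquad g_{ab}^c=g_{ab},\qquad g_{ab}g_{bc}=g_{ac}.
$$

They say precisely that the functions $\mu_{ab}=g_{ab}e^{-\epsilon\lambda_{ab}}$ are quasiconstants with $\mu_{ab}\mu_{ba}=1$ and $\mu_{ab}\mu_{bc}=\mu_{ac}$. (Invariance of $\mu_{ab}$ under the shift by $\omega_b$ follows from $\mu_{ab}=1/\mu_{ba}$.) Equivalently, $\mu_{ab}=\mu_a/\mu_b$ for nonzero quasiconstants $\mu_a$: fix $o\in I$ and take $\mu_o=1$, $\mu_a=\mu_{ao}$. Solving for $\beta_{ab}$ gives (1.3.1).

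For $q=1$ put $g_{ab}=1/\beta_{ab}$. The conditions read

$$
g_{ab}+g_{ba}=0,\qquad g_{ab}=1+g_{ab}^a,\qquad g_{ab}^c=g_{ab},\qquad g_{ab}+g_{bc}=g_{ac},
$$

and the same argument, written additively, applies to $\mu_{ab}=\lambda_{ab}-g_{ab}$. $\square$

### 2.5. Proof of Theorem 1.1

*Part 1.* For indices in a single interval, (1.1.2), (A), (B) and (C) hold by Lemma 2.3. The constants (1.3.2) clearly satisfy (1.1.2), (A) and (B). Conditions (1.1.3) and (D) hold by the definition of the $\alpha_{ab}$, with $\varphi=1$.

It remains to check (C) when $a,b,c$ are not all in one interval. There are three cases.

- The interval of $a$ precedes that of $c$. Then $\beta_{ac}$ and at least one of $\beta_{ab},\beta_{bc}$ are zero, so both sides vanish.
- The interval of $a$ follows that of $c$. Then $\beta_{ac}$ and at least one of $\beta_{ab},\beta_{bc}$ equal $1-q$, so both sides equal $1-q$ times the remaining one.
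- The indices $a,c$ lie in one interval and $b$ lies in another. Then $\beta_{ab},\beta_{bc}$ are $0$ and $1-q$ in some order, so both sides vanish.

Thus $R_{X,\mu}$ is of Hecke type, and it satisfies the QDYB equation by Theorem 1.2.

*Part 2.* Let $R$ be a quantum dynamical R-matrix of Hecke type, normalized by (G3) and (G4) so that $p=\gamma=1$. By Theorem 1.2 it satisfies (A)–(D).

Define a reflexive relation on the indices by setting $a\succeq b$ when $\beta_{ab}\neq0$. By (C), $\beta_{ab}\beta_{bc}\neq0$ implies $\beta_{ac}\neq0$, so $\succeq$ is a preorder. Its equivalence classes are partially ordered. Extend this order to a linear one, and use (G2) to make the classes consecutive intervals $X_1,\dots,X_n$, in increasing order.

If $a<b$ lie in different intervals, then $a\not\succeq b$. So $\beta_{ab}=0$, and $\beta_{ba}=1-q$ by (1.1.2). This is (1.3.2). Within each interval all $\beta_{ab}$ are nonzero, so Lemma 2.3 gives (1.3.1).

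Finally, apply (G1) with the form $\varphi^{-1}$, where $\varphi$ is given by (D). This makes $\alpha_{ab}=q+\beta_{ab}$, and the resulting matrix is $R_{X,\mu}$. $\square$

**Remark.** The proof allows $q$ to be a root of unity. The condition $q\neq-1$, which is part of the definition of Hecke type, was used only for the necessity of (A). So the formulas of Section 1.3 give solutions of (1) for $e^\epsilon=-1$ as well.
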